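\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CD}{\mathcal D}
\newcommand{\CV}{\mathcal V}
\newcommand{\vk}{\varkappa}
\newcommand{\vt}{\vartheta}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Extended Koopmans theorem]{Exactness of the extended Koopmans theorem for excited ionization energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
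The extended Koopmans theorem computes ionization energies from an eigenvalue problem in which the one-particle density matrix is the metric. Heuristic arguments indicate that it is exact for the lowest ionic state of each symmetry. We prove, for atoms and molecules, that it is exact for every discrete level of the ion, however highly excited, whose asymptotic normalization coefficient is not zero. These coefficients are constructed by analytic continuation. For atoms we show that they are non-zero, once the nuclear charge is large, for every Koopmans level and, in the three-electron case, for each member of an infinite family of shake-up levels.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak h=L^2(\R^3;\mathbb C^2)$, and let
\begin{equation}\label{eq:ham}
H_n=\sum_{j=1}^n\Big(-\Delta_j-\sum_\alpha\frac{Z_\alpha}{|x_j-R_\alpha|}\Big)+\lambda\sum_{1\le j<k\le n}\frac1{|x_j-x_k|}
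\end{equation}
be the Hamiltonian, on $\bigwedge^n\mathfrak h$, of $n$ electrons in the field of finitely many nuclei with charges $Z_\alpha>0$ and positions $R_\alpha$. The physical value of $\lambda$ is $1$, but it is convenient to allow any $\lambda\ge0$. Denote $\Sigma_n=\inf\spec H_n$, $\Sigma_0=0$. By the HVZ theorem, the essential spectrum of $H_n$ is $[\Sigma_{n-1},\infty)$, see \cite[Sect.~XIII.5]{RS}. We fix $N\ge2$ and a normalized eigenfunction $\psi$ of $H_N$ with an eigenvalue $E<\Sigma_{N-1}$. We assume that the ion left after the removal of one electron is positively charged:
\[
Q=\sum_\alpha Z_\alpha-\lambda(N-1)>0 .
\]
The ion is described by the operator
\[
A=H_{N-1}-E\quad\text{on}\quad \CH=\textstyle\bigwedge^{N-1}\mathfrak h ,
\]
whose form domain is $\CH^1=\CH\cap H^1$. The spectrum of $A$ begins at $\vk_0^2=\Sigma_{N-1}-E$, and its essential spectrum begins at $\vk_*^2=\Sigma_{N-2}-E$, where $\vk_0,\vk_*>0$. The eigenvalues $\vk^2\in[\vk_0^2,\vk_*^2)$ of $A$ are the \emph{ionization energies}.

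Write $\hat{\mathbf x}$ for the space and spin variables of the first $N-1$ electrons, and define $\Psi:\mathfrak h\to\CH^1$ by
\[
(\Psi f)(\hat{\mathbf x})=\sum_\sigma\int_{\R^3}\psi(\hat{\mathbf x};x,\sigma)f(x,\sigma)\,dx .
\]
Then $\Gamma=\Psi^*\Psi$ is the one-particle density operator. It has infinite rank \cite{Fr}. A.~V.~Sobolev proved that its eigenvalues are $O(k^{-8/3})$ \cite{Sob1} and found their asymptotics \cite{Sob2}, see also \cite{FS}. The present paper concerns the information carried by the weakly occupied orbitals to which these small eigenvalues belong.

The \emph{extended Koopmans theorem} (EKT), introduced in \cite{DSG} and \cite{MPL}, is the prescription to find the ionization energies from the problem
\begin{equation}\label{eq:ekt}
\mathsf Kf=\varepsilon\,\Gamma f,\qquad \mathsf K=\Psi^*A\Psi .
\end{equation}
Its appeal is that $\mathsf K$ can be expressed through the one- and two-particle density matrices of $\psi$, so that no calculation for the ion is needed. Since $\Gamma$ is compact, \eqref{eq:ekt} has to be understood variationally. Let
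\[
\CM=\text{the closure of $\ran\Psi$ in $\CH^1$},
\]
and let $\varepsilon_1\le\varepsilon_2\le\dots$ be the min-max values of the form of $A$ on $\CM$. They are the limits, as $k\to\infty$, of the eigenvalues of \eqref{eq:ekt} computed with the first $k$ eigenfunctions of $\Gamma$. We call an ionization energy $\vk^2$ \emph{exact} if
\[
\CM\cap\ker(A-\vk^2)\ne\{0\}.
\]
In that case $\vk^2$ is one of the numbers $\varepsilon_j$, and the EKT also produces a true eigenfunction of the ion.

For $N\ge3$ there is no evident reason for exactness. The space $\ran\Psi$ is parametrized by functions of three variables, whereas the ion has $3N-3$. The question has been debated since \cite{MPL}. J.~Katriel and E.~R.~Davidson \cite{KD} argued that the lowest ionization energy is exact, because $\psi(\,\cdot\,;x,\sigma)$ should become proportional to the ground state of the ion as $|x|\to\infty$. This was disputed on the basis of perturbation theory \cite{PS}, supported numerically \cite{Mo,SO}, and re-examined in \cite{PC,DOS}. In \cite{Van} the asymptotic argument was extended to the lowest ionic state of each symmetry. These arguments are heuristic, and they presuppose that the leading coefficient of the asymptotics is not zero. They do not reach the other states of the ion. Indeed, the distant electron polarizes the ion, which produces a power series in $|x|^{-1}$, and the contribution of an excited state is exponentially smaller than every term of that series. We know of no rigorous exactness result for $N\ge3$.

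We show that the excited states can nevertheless be recovered. Fix $\sigma$ and abbreviate $\psi(x)=\psi(\,\cdot\,;x,\sigma)\in\CH$. For a homogeneous harmonic polynomial $Y$ of degree $l$ on $\R^3$ define
\begin{equation}\label{eq:L}
L_\psi(s)=\int_{\R^3}e^{s|x|}\,\frac{Y(x)}{|x|}\,\psi(x)\,dx,\qquad \re s<\vk_0 .
\end{equation}

\begin{thm}\label{thm:main}
The function $L_\psi$ extends analytically, with values in $\CH^1$, to the set $\{\re s<\vk_*,\ \im s>0\}$. Let $\vk^2<\vk_*^2$ be any eigenvalue of $A$, $\vk>0$, and let $\eta=Q/(2\vk)$. Then the limit
\begin{equation}\label{eq:amp}
\Phi_\vk(Y,\sigma)=\lim_{y\downarrow0}\,(-iy)^{l+1+\eta}L_\psi(\vk+iy)
\end{equation}
exists in $\CH^1$, and
\[
\Phi_\vk(Y,\sigma)\in\CM\cap\ker(A-\vk^2).
\]
In particular, $\vk^2$ is exact unless $\Phi_\vk(Y,\sigma)=0$ for all $Y$ and $\sigma$.
\end{thm}

If the partial wave $\int_{\mathbb S^2}Y(\omega)\psi(r\omega)\,d\omega$ behaves like $\varphi\,r^{\eta-1}e^{-\vk_0r}$ at infinity, then $\Phi_{\vk_0}$ is $(l+\eta)!\,\varphi$. We therefore call $\Phi_\vk$ the \emph{asymptotic normalization coefficient} of the level $\vk^2$. For $\vk=\vk_0$ the condition $\Phi_\vk\ne0$ is the one implicit in \cite{KD}.

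The next theorem verifies this condition for excited levels. A dilation transforms an atom with nuclear charge $Z$, up to the factor $Z^2/4$, into the operator \eqref{eq:ham} with one nucleus of charge $2$ at the origin and with $\lambda=2/Z$. We use this form, and indicate the dependence on $\lambda$ by a subscript.

\begin{thm}\label{thm:atoms}
\begin{enumerate}
\item Let $N\ge2$, and let $\psi_\lambda$ and $\varphi_\lambda$ be normalized eigenfunctions of $H_N$ and $H_{N-1}$. Suppose that as $\lambda\to0$ they converge to eigenfunctions $\psi_0$ and $\varphi_0$ corresponding to discrete eigenvalues of the non-interacting operators. If $\varphi_0$ is not orthogonal to $\ran\Psi_0$, then the ionization energy associated with $\varphi_\lambda$ is exact for all sufficiently large $Z$.
\item Let $N=3$, and let $\psi$ be the lowest ${}^2S$ state. For every $n\ge2$ there is a number $Z_n$ such that for $Z\ge Z_n$ all singlet and triplet levels $1s\,nl$ of the ion with $1\le l\le n-1$ are exact.
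\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item Part (1) covers every discrete level that can be reached by deleting one orbital from $\psi_0$. For $N=3$ this includes the core-ionized level $1s2s\,{}^1S$, which has the same symmetry as the ground state $1s^2$ of the ion. The levels in part (2) are shake-up levels: they are orthogonal to $\ran\Psi_0$ at $\lambda=0$. The state $\psi$ in part (2) is the ground state for large $Z$, see \cite{FG}. Thus the number of its exact ionization energies tends to infinity with $Z$.
\item Some condition is needed in Theorem \ref{thm:main}. For instance, if $\psi$ is a singlet, then the quartet states of the ion are orthogonal to $\CM$.
\item Theorem \ref{thm:main} applies to neutral atoms and molecules, but we do not prove that $\Phi_\vk\ne0$ for any particular one of them. Neither do we treat the levels $1s\,ns$, $n\ge3$, in Theorem \ref{thm:atoms}.
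\end{enumerate}
\end{remark}

The idea of the proof is that $L_\psi(s)\in\CM$ for $\re s<\vk_0$, and that analytic continuation cannot leave a closed subspace. The difficulty is to continue past the branch point $\vk_0$. As a function of $x$, the vector $\psi(x)$ is not analytic, because of the cusps at $x=x_j$, so one cannot rotate the contour in \eqref{eq:L}. We remove the region where another electron is as distant as $x$, at the cost of an error of order roughly $e^{-\vk_*|x|}$. In the remaining region the Coulomb potentials are superpositions of exponentials with complex null wave vectors. The Schr\"odinger equation then becomes a Volterra equation for the Fourier--Laplace transform of $\psi$, in a scale of weighted spaces. The use of Volterra equations in the Laplace variable is borrowed from the theory of Yukawa potentials \cite{Ma} and from Borel summation \cite{Co}. The weighted estimates follow the method of \cite{Ag,DHSV}.

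Sect.~\ref{sect:ingr} collects the weighted estimates and a formula relating plane waves to partial waves. The continuation is carried out in Sect.~\ref{sect:cont}. Theorems \ref{thm:main} and \ref{thm:atoms} are proved in Sect.~\ref{sect:main} and \ref{sect:atoms} respectively.

The following conventions are in force throughout.

\textit{Coordinates.} We write $x=x_N$. By $r_1\ge r_2$ we denote the two largest of the numbers $|x_1|,\dots,|x_N|$. We also put $R_0=\max_\alpha|R_\alpha|$ and
\[
m=\max\{R_0,|x_1|,\dots,|x_{N-1}|\}.
\]

\textit{Norms.} The norm of $\CH$ is $\|\cdot\|$. For $b\ge0$ we set $\|u\|_b=\|e^{bm}u\|$ and $\|u\|_{1,b}=\|e^{bm}u\|_{H^1}$.

\textit{Complex quantities.} The product $\xi\cdot x$ is bilinear, and all powers are principal branches.

\textit{Bounds.} The relation $X\lesssim X'$ means $X\le CX'$ with a constant independent of the variables under consideration.

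\section{Ingredients of the proof}\label{sect:ingr}

\subsection{Weighted estimates}
For a bounded real Lipschitz function $G$, symmetric in the particles, and $w\in\mathbb C$ we have, in the sense of forms,
\begin{equation}\label{eq:agmon}
\re\big((H_n-w)u,e^{2G}u\big)=\big((H_n-\re w-|\nabla G|^2)e^Gu,e^Gu\big).
\end{equation}
We combine this identity with the following lower bound.

\begin{lem}\label{lem:ims}
Let $u\in H^1$ be an antisymmetric $n$-particle function which vanishes whenever fewer than $k$ of the numbers $|x_j|$ exceed $R$. Then for large $R$,
\[
(H_nu,u)\ge(\Sigma_{n-k}-CR^{-1})\|u\|^2 .
\]
\end{lem}

\begin{proof}
Let $\chi_0^2+\chi_1^2=1$ on $\R^3$, where $\chi_0=0$ for $|x|\ge R$, $\chi_1=0$ for $|x|\le R/2$, and the gradients are $O(R^{-1})$. Apply the IMS localization formula with the functions $\prod_{j\in O}\chi_1(x_j)\prod_{j\notin O}\chi_0(x_j)$, $O\subset\{1,\dots,n\}$. Only the sets with $|O|\ge k$ contribute. In each term discard the kinetic energy and the repulsions involving the electrons from $O$, and bound their attraction to the nuclei by $CR^{-1}$. The localized function is antisymmetric in the other electrons, and $\Sigma_{n-|O|}\ge\Sigma_{n-k}$.
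\end{proof}

\begin{lem}\label{lem:decay}
If $\alpha,\beta\ge0$, $\alpha<\vk_0$ and $\alpha+\beta<\vk_*$, then $e^{\alpha r_1+\beta r_2}\psi\in H^1$.
\end{lem}

\begin{proof}
Choose $\epsilon\in(0,1)$ such that $\alpha'=\alpha+\beta\epsilon<\vk_0$, and let
\[
G=\alpha'r_1+\beta(r_2-\epsilon r_1)_+\ge\alpha r_1+\beta r_2 .
\]
Then $|\nabla G|^2=\alpha'^2<\vk_0^2$ where $r_2<\epsilon r_1$, and $|\nabla G|^2=\alpha^2+\beta^2<\vk_*^2$ elsewhere. Take a symmetric Lipschitz partition $J_0^2+J_1^2+J_2^2=1$, with gradients $O(R^{-1})$, subordinate to the sets
\[
\{r_1<2R\},\qquad\{r_1>R,\ r_2<\epsilon r_1\},\qquad\{r_1>R,\ r_2>\epsilon r_1/2\}.
\]
Use Lemma \ref{lem:ims} with $k=1$ on the second set and with $k=2$ on the third. For large $R$ it gives
\[
H_N-E-|\nabla G|^2\ge c(1-\Delta)-CJ_0^2
\]
with some $c>0$. Here we have also used that the potential is infinitesimally form bounded. Now apply \eqref{eq:agmon} with $u=\psi$, $w=E$ and the weight $\min(G,t)$, and let $t\to\infty$.
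\end{proof}

\begin{lem}\label{lem:res}
Let $b\ge0$ stay bounded, and let $\re w+b^2\le\vk_*^2-c$ with a fixed $c>0$. Then for all $u$ in the domain of $A$,
\[
\|u\|_{1,b}\lesssim\|(A-w)u\|_b+\|u\| .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:ims} with $n=N-1$, $k=1$, and the IMS formula,
\[
A-\re w-b^2\ge c'(1-\Delta)-C\mathbf 1_{\{m<2R\}}
\]
for some $c'>0$ and $R$. Apply \eqref{eq:agmon} with $G=\min(bm,t)$, noting that $|\nabla m|\le1$, and let $t\to\infty$.
\end{proof}

\subsection{Plane waves and partial waves}
Let $u$ be a function on $\R^3$ with values in a Hilbert space, such that $e^{\alpha|x|}u\in L^2$ for all $\alpha<\vk_0$. Define $L_u$ as in \eqref{eq:L}, and put
\[
\tilde u(s,\omega)=\int_{\R^3}e^{s\,\omega\cdot x}u(x)\,dx,\qquad\omega\in\mathbb S^2 .
\]

\begin{lem}\label{lem:radial}
For $0<\re s<\vk_0$,
\begin{equation}\label{eq:radial}
L_u(s)=L_u(-s)+\frac1{2\pi}\Big(\frac1s\frac d{ds}\Big)^l\Big[s^{l+1}\int_{\mathbb S^2}Y(\omega)\,\tilde u(s,\omega)\,d\omega\Big].
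\end{equation}
\end{lem}

\begin{proof}
Let $i_l$ be the modified spherical Bessel function. By the Funk--Hecke formula,
\[
\int_{\mathbb S^2}Y(\omega)e^{s\omega\cdot x}d\omega=4\pi\, i_l(s|x|)\,|x|^{-l}\,Y(x).
\]
The recurrence relations for $i_l$ give $(s^{-1}\partial_s)^l\big[s^{l+1}i_l(sr)\big]=r^{l-1}\sinh(sr)$, and \eqref{eq:radial} follows.
\end{proof}

\section{Analytic continuation}\label{sect:cont}

The eigenvalue equation reads $(-\Delta_x+A+W(x))\psi(x)=0$, where
\[
W(x)=\lambda\sum_{j=1}^{N-1}\frac1{|x-x_j|}-\sum_\alpha\frac{Z_\alpha}{|x-R_\alpha|}.
\]
We separate the monopole part of $W$ and denote
\[
\Xi(x)=\big(W(x)+Q|x|^{-1}\big)\psi(x).
\]
By Lemma \ref{lem:decay} and Hardy's inequality, Lemma \ref{lem:radial} applies both to $\psi$, with values in $\CH^1$, and to $\Xi$, with values in $\CH$. This section is devoted to the following statement.

\begin{prop}\label{prop:cont}
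Let $\vk_0<\Lambda<\vk_*$. The functions $\tilde\psi(\,\cdot\,,\omega)$ and $\tilde\Xi(\,\cdot\,,\omega)$ extend analytically to $\{0<\re s<\Lambda,\ \im s>0\}$, and they are bounded on compact subsets uniformly in $\omega$. Let $\vk^2<\Lambda^2$ be an eigenvalue of $A$, and let $P$ be its spectral projection. Then for $s$ near $\vk$ and $y=\im s>0$ we have, uniformly in $\omega$,
\begin{align}
\|\tilde\Xi(s,\omega)\|&\lesssim1+y^{\frac14-\eta},\label{eq:Xi}\\
\|(1-P)\tilde\psi(s,\omega)\|_{H^1}&\lesssim y^{-\frac12-\eta}.\label{eq:perp}
\end{align}
\end{prop}

\subsection{The cut-off}
Fix $\omega$ and write $r=\omega\cdot x$. Let $\zeta\in C^\infty(\R)$ satisfy $\zeta(t)=0$ for $t\le1$ and $\zeta(t)=1$ for $t\ge2$. Define
\[
\Theta=\zeta(r-R_0)\prod_{j=1}^{N-1}\zeta\Big(r-\sqrt{1+|x_j|^2}\Big),\qquad f=\Theta\psi,\qquad g=[-\Delta,\Theta]\psi,
\]
where $\Delta$ is the Laplacian in all variables. Then
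\begin{equation}\label{eq:f}
(-\Delta_x+A+W)f=g .
\end{equation}
We have $r\ge m+1$ on the support of $\Theta$, and $r\le m+3$ on the support of $1-\Theta$. Both inequalities hold on the support of $g$.

On the support of $1-\Theta$ we thus have $r\le\min(|x|,m+3)\le r_2+R_0+3$. By Lemma \ref{lem:decay} and Hardy's inequality, the transforms of $(1-\Theta)\psi$ and $(1-\Theta)\Xi$ are analytic and bounded for $0<\re s<\Lambda$. Hence it suffices to prove Proposition \ref{prop:cont} for $f$ and $\Theta\Xi$.

On the support of $\Theta$ we have $|x|=r_1$ and $m\le r_2+R_0$. Lemma \ref{lem:decay} and the Schwarz inequality therefore give
\begin{equation}\label{eq:fg}
\int_{\R^3}e^{\alpha|x|}\big(\|f(x)\|_{1,\beta}+\|g(x)\|_\beta\big)\,dx<\infty\quad\text{if }\alpha,\beta\ge0,\ \alpha<\vk_0,\ \alpha+\beta<\vk_* .
\end{equation}

\subsection{The Volterra equation}
Let $\delta=\frac1{10}\min(\vk_0,\vk_*-\Lambda)$ and $T=2\Lambda$. Fix an angle $\vt\in(0,\pi/4)$ so small that
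\[
3\Lambda\big((\cos\vt)^{-1}-1\big)\le\delta,\qquad5\Lambda\sin\vt\le\delta .
\]
For $s\in\mathbb C$ and a real vector $p\perp\omega$ put
\[
\xi(s,p)=s\omega-ie^{-i\vt}p,\qquad w=\xi\cdot\xi=s^2-e^{-2i\vt}|p|^2,\qquad b(s)=\frac{\Lambda-\re s}{\cos\vt},
\]
and introduce the sets
\[
\CD=\{(s,p):-2\Lambda\le\re s<\Lambda,\ |p|\le b(s)\},\qquad\CD_0=\CD\cap\{\re s\le\tfrac34\vk_0\}.
\]
On $\CD$ we have
\[
\re\xi\cdot x\le r\re s+\delta|x|,\qquad\Lambda\le\re s+b(s)\le\Lambda+\delta .
\]
If, in addition, $\re s\ge0$, then
\begin{equation}\label{eq:w}
\im w\ge2\re s\,\im s,\qquad\re w+b(s)^2\le(\Lambda+\delta)^2<\vk_*^2 .
\end{equation}
Define
\[
F(s,p)=\int e^{\xi(s,p)\cdot x}f(x)\,dx,\qquad G_0(s,p)=\int e^{\xi(s,p)\cdot x}g(x)\,dx .
\]
If $(s,p)\in\CD_0$ and $r\ge m$, then
\[
\re\xi\cdot x+b(s)m\le\big(\tfrac34\vk_0+\delta\big)|x|+\big(\Lambda+\delta-\tfrac34\vk_0\big)m .
\]
So by \eqref{eq:fg}, $F$ is analytic in $s$ and $\|F(s,p)\|_{1,b(s)}\lesssim1$ on $\CD_0$. On the support of $g$ the difference $r-m$ is bounded. Hence $G_0$ is analytic in $s$ and $\|G_0(s,p)\|_{b(s)}\lesssim1$ on the whole of $\CD$.

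Let $\theta$ run over the real unit vectors orthogonal to $\omega$, and let $\langle\,\cdot\,\rangle$ denote the average over $\theta$. If $z\in\R^3$ and $\omega\cdot z>0$, then
\begin{equation}\label{eq:coul}
\frac1{|z|}=\Big\langle\frac1{(\omega+i\theta)\cdot z}\Big\rangle=\int\big\langle e^{-\tau(\omega+i\theta)\cdot z}\big\rangle\,d\tau .
\end{equation}
Here we let $\tau$ go along the segment from $0$ to $Te^{-i\vt}$, and then horizontally to $+\infty$. On the support of $f$ this formula applies to every term of $W$, and to $|x|^{-1}$. Introduce the multiplication operator
\[
\rho(\xi)=\lambda\sum_{j=1}^{N-1}e^{\xi\cdot x_j}-\sum_\alpha Z_\alpha e^{\xi\cdot R_\alpha},\qquad\rho(0)=-Q .
\]
The real part of the vector $\tau(\omega+i\theta)$ has length $|\tau|$, so
\begin{equation}\label{eq:rho}
|\rho(\tau(\omega+i\theta))|\lesssim e^{|\tau|m},\qquad|\rho(\tau(\omega+i\theta))+Q|\lesssim|\tau|\,m\,e^{|\tau|m}.
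\end{equation}
By \eqref{eq:coul}, on $\CD_0$ we have
\[
\int e^{\xi\cdot x}Wf\,dx=\CV F+G_1,
\]
where the two terms come from the two parts of the contour. With $\nu=e^{-i\vt}(\omega+i\theta)$, the first one is
\begin{equation}\label{eq:V}
(\CV F)(s,p)=e^{-i\vt}\int_0^T\big\langle\rho(t\nu)\,F(s-te^{-i\vt},\,p+t\theta)\big\rangle\,dt .
\end{equation}

To estimate $G_1$, let $\tau=Te^{-i\vt}+t$ with $t>0$, and let $(s,p)\in\CD$. Since $r\ge m+1$ and $\re s\le T\cos\vt$, we have
\begin{align*}
e^{b(s)m}\,\big|\rho(\tau(\omega+i\theta))\,e^{(\xi-\tau(\omega+i\theta))\cdot x}\big|
&\lesssim e^{(b(s)+T+t)m+(\re s-T\cos\vt-t)r+2\delta|x|}\\
&\le e^{-t}\,e^{(\Lambda+2\delta)m+2\delta|x|}.
\end{align*}
By \eqref{eq:fg}, $G_1$ is defined on the whole of $\CD$, is analytic in $s$, and satisfies $\|G_1\|_{b(s)}\lesssim1$.

Denote $G=G_0-G_1$. The transform of \eqref{eq:f} is the equation
\begin{equation}\label{eq:volt}
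(A-w)F=G-\CV F,
\end{equation}
valid for $(s,p)\in\CD_0$ with $\re s\ge\vk_0/2$. In the same way, the transform of $\Theta\Xi$ is
\begin{equation}\label{eq:thetaxi}
e^{-i\vt}\int_0^T\big\langle(\rho(t\nu)+Q)\,F(s-te^{-i\vt},t\theta)\big\rangle\,dt+G_2(s),
\end{equation}
where $G_2$ is analytic and bounded for $0<\re s<\Lambda$.

The shift in \eqref{eq:V} decreases $\re s$ and increases $\im s$. It also satisfies
\[
b(s-te^{-i\vt})=b(s)+t .
\]
Hence the shifted point stays in $\CD$ if $\re s\ge0$, and its weight absorbs exactly the growth of $\rho$ in \eqref{eq:rho}.

\begin{lem}\label{lem:volt}
The function $F$ extends from $\CD_0$ to $\CD\cap\{\im s>0\}$ as a continuous function, analytic in $s$, which satisfies \eqref{eq:volt} for $\re s\ge\vk_0/2$. For every $y_0>0$ the norm $\|F(s,p)\|_{1,b(s)}$ is bounded on $\CD\cap\{\im s\ge y_0\}$.
\end{lem}

\begin{proof}
Let $\im s\ge y_0$ and $\re s\ge\vk_0/2$. By \eqref{eq:w} we have $\|(A-w)^{-1}\|\le(\vk_0y_0)^{-1}$. So Lemma \ref{lem:res} gives $\|(A-w)^{-1}h\|_{1,b(s)}\lesssim\|h\|_{b(s)}$, and by \eqref{eq:rho},
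\begin{equation}\label{eq:contr}
\|(A-w)^{-1}(\CV F)(s,p)\|_{1,b(s)}\lesssim\int_0^T\sup_\theta\|F(s-te^{-i\vt},p+t\theta)\|_{b(s)+t}\,dt .
\end{equation}
Consider the continuous $\CH^1$-valued functions on $\CD\cap\{\im s\ge y_0\}$ which agree with the given $F$ on $\CD_0$ and have finite norm
\[
\sup e^{-M\re s}\|F(s,p)\|_{1,b(s)} .
\]
Map such a function to the one which equals $(A-w)^{-1}(G-\CV F)$ for $\re s\ge\vk_0/2$ and is unchanged elsewhere. This map preserves the class, since \eqref{eq:volt} holds on $\CD_0$. By \eqref{eq:contr} it is a contraction for large $M$. Its fixed point is the required extension, and by uniqueness it does not depend on $y_0$.

It remains to prove analyticity. Replace $\Lambda$ by a slightly smaller number in the definitions of $b(s)$ and $\CD$, and keep $\im s$ bounded. A bounded range suffices, because the successive shifts leading from a given point to $\CD_0$ have bounded total length. For small $h\in\mathbb C$ the quotient $D_hF=h^{-1}(F(s+h,p)-F(s,p))$ satisfies
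\[
(A-w)D_hF+\CV D_hF=D_hG+(2s+h)F(s+h,p),
\]
and it converges as $h\to0$ for $\re s\le\vk_0/2$. By \eqref{eq:contr}, the solution of this equation is controlled by the right-hand side and by its own values for $\re s\le\vk_0/2$. Hence $D_hF$ is bounded, and so $F(s+h,p)\to F(s,p)$ uniformly. The right-hand side therefore converges as $h\to0$, and so does $D_hF$.
\end{proof}

Since $\tilde f(s,\omega)=F(s,0)$, this lemma and \eqref{eq:thetaxi} prove the first assertion of Proposition \ref{prop:cont}.

\subsection{Approach to the real axis}
We now prove \eqref{eq:Xi} and \eqref{eq:perp}. A point $s$ near $\vk$ with $\im s=y>0$ can be written as
\[
s=s_0-ae^{-i\vt},\qquad a=y/\sin\vt,
\]
with a real $s_0$ near $\vk$. Keep $s_0$ fixed and define
\[
X(a)=\sup_{|p|\le a}\|F(s,p)\|,\qquad X_1(a)=\sup_{|p|\le a}\|F(s,p)\|_{1,b(s)} .
\]
The shift in \eqref{eq:V} replaces $a$ by $a+t$ and preserves the condition $|p|\le a$. Let $a\le a_0$, where $a_0$ is small. Below, the constants $C$ do not depend on $a_0$, the constants $C_0$ may do so, and neither depends on $s_0$ or $\omega$.

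By Lemma \ref{lem:volt}, the part of \eqref{eq:V} with $a+t\ge a_0$ is bounded by $C_0$. In the other part write $\rho=-Q+(\rho+Q)$. Since $b(s)$ is separated from zero, the factor $m$ in \eqref{eq:rho} is absorbed by the weight. Thus for $|p|\le a$,
\begin{align}
\|(A-w)F\|_{b(s)}&\le C_0+C\int_a^{a_0}X_1,\label{eq:h1}\\
\|(A-w)F\|&\le C_0+\int_a^{a_0}\big(QX+Ca_0X_1\big).\label{eq:h2}
\end{align}
Lemma \ref{lem:res} and \eqref{eq:h1} give
\[
X_1(a)\le CX(a)+C_0+C\int_a^{a_0}X_1 .
\]
Integrate this inequality over $(a,a_0)$. If $a_0$ is small, the double integral can be absorbed into the left-hand side. With $J(a)=C_0+\int_a^{a_0}X$ and a suitable $C_0$, we obtain $\int_a^{a_0}X_1\le CJ(a)$. Consequently,
\begin{equation}\label{eq:J}
X_1\lesssim X+J,\qquad\|(A-w)F\|\le(Q+Ca_0)J .
\end{equation}
As $A$ is self-adjoint, it follows that
\begin{equation}\label{eq:gron}
-J'=X\le(Q+Ca_0)\,\varrho\,J,\qquad\varrho(a)=\sup_{|p|\le a}\dist(w,\spec A)^{-1}.
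\end{equation}

By \eqref{eq:w}, $\varrho(a)\lesssim a^{-1}$. We also need the sharp bound
\begin{equation}\label{eq:log}
\int_a^{a_0}\varrho\le\frac1{2s_0}\log\frac1a+C .
\end{equation}
The spectrum above $\Lambda^2$ is at a positive distance from $w$. Let $\mu$ be one of the finitely many eigenvalues below $\Lambda^2$, and put $d=(s_0^2-\mu)/(2s_0)$. Then
\[
w-\mu=2s_0(d-ae^{-i\vt})+e^{-2i\vt}(a^2-|p|^2),\qquad|d-ae^{-i\vt}|\ge a\sin\vt,
\]
so that $|w-\mu|\ge2s_0(1-Ca)\,|d-ae^{-i\vt}|$. Moreover,
\[
\frac1{|d-ae^{-i\vt}|}\le\frac1a+\frac{|d|}{a^2\sin\vt}\,\mathbf 1_{\{a\ge|d|/2\}} .
\]
The integral of the last term does not exceed $2/\sin\vt$, whatever $d$ is. Summing these last terms over $\mu$ we get \eqref{eq:log}.

Take $a_0$ and $|s_0-\vk|$ so small that $(Q+Ca_0)/(2s_0)\le\eta+\frac12$. Then \eqref{eq:J}, \eqref{eq:gron} and \eqref{eq:log} yield
\[
J(a)\lesssim a^{-\eta-\frac12},\qquad X_1(a)\lesssim a^{-\eta-\frac32}.
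\]
By \eqref{eq:rho}, the norm of \eqref{eq:thetaxi} is bounded by a constant times
\[
1+\int_a^{a_0}t\,X_1(t)\,dt\lesssim1+a^{\frac14-\eta},
\]
which is \eqref{eq:Xi}. For $w$ near $\vk^2$ we have $\|(1-P)F\|_{H^1}\lesssim\|(A-w)F\|\lesssim J$, which is \eqref{eq:perp}. This completes the proof of Proposition \ref{prop:cont}. \qed

\begin{remark}
In Sect.~\ref{sect:atoms} we let $\lambda\to0$, and then distinct eigenvalues of $A$ merge. The distance between eigenvalues was used only in the last step, that is, for \eqref{eq:perp}. All other constants are uniform as long as $\lambda$, the nuclear data and the number of eigenvalues below $\Lambda^2$ stay bounded, and $\vk_0$, $\Lambda-\vk$, $\vk_*-\Lambda$ stay away from zero. Furthermore, for an atom at the origin both $W+Q|x|^{-1}$ and $\rho+Q$ contain the factor $\lambda$. In that case the bounds for $\tilde\Xi$ hold uniformly for $\lambda^{-1}\tilde\Xi$.
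\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

The continuations in Proposition \ref{prop:cont} are continuous in $\omega$ by Vitali's theorem. Since $\Lambda<\vk_*$ is arbitrary, formula \eqref{eq:radial} extends $L_\psi$ and $L_\Xi$ to the connected set
\[
\Omega=\{\re s<\vk_0\}\cup\{\re s<\vk_*,\ \im s>0\}.
\]
For $\re s<0$ the function $e^{s|x|}Y(x)|x|^{-1}$ is square integrable, so $L_\psi(s)\in\ran\Psi$. A continuous linear functional on $\CH^1$ which vanishes on $\CM$ thus annihilates $L_\psi(s)$ on an open subset of $\Omega$, and hence on all of $\Omega$. Therefore
\begin{equation}\label{eq:inM}
L_\psi(s)\in\CM,\qquad s\in\Omega .
\end{equation}

Use \eqref{eq:radial}, \eqref{eq:Xi}, \eqref{eq:perp} and Cauchy's estimates on the disk of radius $y/2$ centred at $\vk+iy$. They give
\begin{align}
\|(1-P)L_\psi(\vk+iy)\|_{H^1}&\lesssim y^{-l-\frac12-\eta},\label{eq:c1}\\
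\|L_\Xi'(\vk+iy)\|&\lesssim y^{-l-1}\big(1+y^{\frac14-\eta}\big).\label{eq:c2}
\end{align}
By \eqref{eq:c1}, the part $(1-P)L_\psi$ contributes zero to the limit \eqref{eq:amp}.

The part $PL_\psi$ satisfies an ordinary differential equation. Indeed, the eigenvalue equation implies that
\[
\big(-\Delta_x-Q|x|^{-1}+\vk^2\big)P\psi(x)=-P\Xi(x).
\]
Multiply this by $e^{s|x|}Y(x)$, where $\re s<0$, and integrate. Since
\[
\Delta\big(e^{s|x|}Y\big)=\big(s^2+2(l+1)s|x|^{-1}\big)e^{s|x|}Y,
\]
we find that
\[
(\vk^2-s^2)\,PL_\psi'-\big(2(l+1)s+Q\big)PL_\psi=-PL_\Xi' .
\]
By analyticity this equation holds on $\Omega$. Introduce the function
\[
\mu(s)=(\vk-s)^{l+\eta}(\vk+s)^{l-\eta}.
\]
As $Q=2\eta\vk$, the equation takes the form
\begin{equation}\label{eq:ode}
\frac d{ds}\Big[(\vk-s)^{l+1+\eta}(\vk+s)^{l+1-\eta}\,PL_\psi(s)\Big]=-\mu(s)\,PL_\Xi'(s).
\end{equation}
By \eqref{eq:c2}, at $s=\vk+iy$ the right-hand side is
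\begin{equation}\label{eq:dom}
O\big(y^{\eta-1}+y^{-\frac34}\big),
\end{equation}
which is integrable because $\eta>0$. Hence the limit \eqref{eq:amp} exists and lies in the finite-dimensional space $\ran P\subset\CH^1$. By \eqref{eq:inM} it also lies in $\CM$. \qed

\medskip
Integrating \eqref{eq:ode}, we obtain a formula for the coefficient. For any $s_1\in(-\vk,\vk_0)$,
\begin{equation}\label{eq:formula}
(2\vk)^{l+1-\eta}\,\Phi_\vk(Y,\sigma)=(\vk^2-s_1^2)\,\mu(s_1)\,PL_\psi(s_1)-\int_{s_1}^{\vk}\mu(s)\,PL_\Xi'(s)\,ds .
\end{equation}
The path lies in the upper half-plane and reaches $\vk$ vertically.

\section{Proof of Theorem \ref{thm:atoms}}\label{sect:atoms}

Now $Q=2-\lambda(N-1)$ and
\[
\Xi(x)=\lambda U(x)\psi(x),\qquad U(x)=\sum_{j=1}^{N-1}\Big(\frac1{|x-x_j|}-\frac1{|x|}\Big).
\]
As $\lambda\to0$, the numbers $\vk_0,\vk,\vk_*$ converge, and their limits satisfy $0<\vk_0\le\vk<\vk_*$. Fix $\Lambda$ between the limits of $\vk$ and $\vk_*$. By the min-max principle, the number of eigenvalues of $A$ below $\Lambda^2$ stays bounded. So the Remark at the end of Sect.~\ref{sect:cont} applies. In particular, $\lambda^{-1}L_\Xi'$ is bounded locally uniformly on $\Omega\cap\{\re s<\Lambda\}$, and \eqref{eq:dom} holds for it uniformly in $\lambda$. By the eigenvalue equation, $\psi_\lambda\to\psi_0$ in $H^1$, and the bounds of Lemma \ref{lem:decay} are uniform as well.

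\subsection{Koopmans levels}
By assumption, the function $(\psi_0(x),\varphi_0)$ is not identically zero for some $\sigma$. Choose $Y$ such that the corresponding partial wave is not zero. Then its Laplace transform $(L_{\psi_0}(s),\varphi_0)$ is not identically zero. For $\lambda=0$ the right-hand side of \eqref{eq:ode} vanishes, so $(L_{\psi_0}(0),\varphi_0)\ne0$.

Take the inner product of \eqref{eq:formula} with $\varphi_\lambda$ and put $s_1=0$. The integral is $O(\lambda)$, while the first term has a non-zero limit. Hence $\Phi_\vk(Y,\sigma)\ne0$ for small $\lambda$, and part (1) follows from Theorem \ref{thm:main}.

\subsection{Shake-up levels: reduction to two integrals}
Let $N=3$. Up to normalization, the hydrogenic orbitals $1s$, $2s$ and $nl$ are
\[
u_1=e^{-r},\qquad u_2=\Big(1-\frac r2\Big)e^{-r/2},\qquad\chi=Y(x)R(r),
\]
where now $r=|x|$, the polynomial $Y$ is real and has degree $l\ge1$, and
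\[
R(r)=e^{-r/n}\,{}_1F_1(l+1-n;2l+2;2r/n).
\]
At $\lambda=0$ each of the levels in question is a single multiplet of the orbital and spin rotation groups. Thus we may choose $\psi_\lambda$ and $\varphi_\lambda$ which converge to multiples of
\[
\psi_0=u_{1\up}\wedge u_{1\dn}\wedge u_{2\up},\qquad
\varphi_0=\begin{cases}u_{1\up}\wedge\chi_\up&\text{(triplet)},\\ u_{1\up}\wedge\chi_\dn-u_{1\dn}\wedge\chi_\up&\text{(singlet)}.\end{cases}
\]
The limiting values of the parameters are
\[
\vk_0=\tfrac12,\qquad\vk^2=\tfrac54-n^{-2},\qquad\vk_*^2=\tfrac54,\qquad\eta=\vk^{-1}\le1 .
\]
Since $l\ge1$, we may let $s_1\to-\vk$ in \eqref{eq:formula}, and then the first term disappears. Divide by $\lambda$ and let $\lambda\to0$. By Vitali's theorem and dominated convergence, see \eqref{eq:dom}, it suffices to prove that
\begin{equation}\label{eq:first}
\int_{-\vk}^{\vk}\mu(s)\bigg[\int e^{s|x|}Y(x)\,\big(U(x)\psi_0(x),\varphi_0\big)\,dx\bigg]ds\ne0 .
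\end{equation}
Here the bracket is continued analytically to the upper half-plane, and all parameters take their limiting values.

Let $V_j=|x|^{-1}*(\chi u_j)$. Expand the determinants and note that $\chi$ is orthogonal to $u_1$ and $u_2$. Up to non-zero factors, $(U(x)\psi_0(x),\varphi_0)$ equals
\[
u_1V_2\quad\text{for the triplet and }\sigma=\ \dn,\qquad 2u_2V_1-u_1V_2\quad\text{for the singlet and }\sigma=\ \up .
\]
The multipole expansion gives $V_j=\frac{4\pi}{2l+1}\,Y(x)\,r^{-2l-1}v_j(r)$, where
\[
v_j(r)=\int_0^rR\,u_j\,t^{2l+2}\,dt+r^{2l+1}\int_r^\infty R\,u_j\,t\,dt .
\]
Define
\[
I_{ij}=\int_{-\vk}^{\vk}\mu(s)\bigg[\int_0^\infty e^{sr}u_i(r)v_j(r)\,r\,dr\bigg]ds .
\]
The bracket is a rational function of $s$, and the path passes above its poles. Thus \eqref{eq:first} amounts to
\begin{equation}\label{eq:goal}
I_{12}\ne0,\qquad I_{12}\ne2I_{21}.
\end{equation}

\subsection{Evaluation of the integrals}
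For $n=2$, $l=1$ we have $\vk=\eta=1$, $\mu(s)=(1-s)^2$ and
\[
v_1=\frac{256}{81}\Big[1-e^{-3r/2}\Big(1+\frac{3r}2+\frac{9r^2}8+\frac{27r^3}{64}\Big)\Big],\qquad v_2=-36\Big[1-e^{-r}\sum_{k=0}^4\frac{r^k}{k!}\Big].
\]
Direct integration gives
\[
I_{12}=-\frac{472}{27},\qquad I_{21}=\frac{256}{81}\Big(\frac{32}9-\frac5{18}\Big)>0,
\]
so \eqref{eq:goal} holds.

Let $n\ge3$, so that $1<\vk<\sqrt5/2$. We compute only the imaginary parts of $I_{12}$ and $I_{21}$. Denote
\[
q_1=1-n^{-2}=\vk^2-\tfrac14,\qquad q_2=\tfrac14-n^{-2}=\vk^2-1,\qquad\gamma=l-2+4n^{-2}.
\]
Note that $\gamma\ne0$. Let $M_j=v_j(\infty)$. For $i\ne j$ the function $u_i(v_j-M_j)$ is a polynomial times $e^{-(3/2+1/n)r}$, and its transform has no poles on $[-\vk,\vk]$. The transforms of $ru_1$ and $ru_2$ are
\[
(s-1)^{-2}\qquad\text{and}\qquad\big(s-\tfrac12\big)^{-2}+\big(s-\tfrac12\big)^{-3}.
\]
Since $\mu$ is real on $(-\vk,\vk)$, the residue theorem gives
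\[
\im I_{12}=-\pi M_2\,\mu'(1),\qquad\im I_{21}=-\pi M_1\Big(\mu'\big(\tfrac12\big)+\tfrac12\mu''\big(\tfrac12\big)\Big).
\]
From $\mu'/\mu=-2(ls+1)/(\vk^2-s^2)$ we get
\[
\mu'(1)=-\frac{2(l+1)}{q_2}\,\mu(1),\qquad\mu'\big(\tfrac12\big)+\tfrac12\mu''\big(\tfrac12\big)=\frac{(l+1)\gamma}{2q_1^2}\,\mu\big(\tfrac12\big).
\]
To find $M_j$ we use the standard integral
\[
S(\beta)=\int_0^\infty e^{-\beta r}R(r)\,r^{2l+1}dr=(2l+1)!\,\frac{(\beta-1/n)^{n-l-1}}{(\beta+1/n)^{n+l+1}} .
\]
It satisfies $S'/S=-2((l+1)\beta-1)/(\beta^2-n^{-2})$, whence
\[
M_1=-S'(1)=\frac{2l}{q_1}\,S(1),\qquad M_2=-S'\big(\tfrac12\big)-\tfrac12S''\big(\tfrac12\big)=-\frac{l\gamma}{2q_2^2}\,S\big(\tfrac12\big).
\]
Collecting these formulas, we obtain
\[
\im I_{12}=cB_2,\qquad\im I_{21}=cB_1,\qquad c=-\pi\,l(l+1)\,\gamma\,(2l+1)!\ne0,
\]
where
\[
B_1=q_1^{-4}\Big(\frac{n-1}{n+1}\Big)^n\Big(\frac{2\vk-1}{2\vk+1}\Big)^\eta,\qquad B_2=q_2^{-4}\Big(\frac{n-2}{n+2}\Big)^n\Big(\frac{\vk-1}{\vk+1}\Big)^\eta .
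\]

It remains to compare $B_1$ and $B_2$. We have $q_1\ge8/9$, $0.89<\eta<1$ and $(2\vk-1)/(2\vk+1)<0.4$. Therefore
\[
B_1\le\big(\tfrac98\big)^4e^{-2}\,(0.4)^{0.89}<\tfrac18 .
\]
Next,
\[
\Big(\frac{\vk-1}{\vk+1}\Big)^\eta\ge\frac{\vk-1}{\vk+1}=\frac{q_2}{(\vk+1)^2}>\frac{q_2}{4.5}.
\]
With $t=2/n$ we also have
\[
\log\Big[(4q_2)^{-3}\Big(\frac{n-2}{n+2}\Big)^n\Big]=-4+\sum_{k\ge1}\Big(\frac3k-\frac4{2k+1}\Big)t^{2k}\ge-4 .
\]
Hence $B_2>64e^{-4}/4.5>\frac14>2B_1$, and \eqref{eq:goal} follows.

Thus $\Phi_\vk(Y,\sigma)\ne0$ for small $\lambda$, for the singlet as well as for the triplet level. By Theorem \ref{thm:main}, both are exact. \qed

\end{document}
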